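\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tH}{\widehat H}
\numberwithin{equation}{section}

\begin{document}
\title[Translation operators and Weyl invariants]{Translation operators on symmetric polynomials and the Weyl invariants of $PGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 55R35, 55R40, 05E05}
\keywords{classifying spaces, Chow rings, projective linear groups, Weyl invariants, Schur polynomials}

\begin{abstract}
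We prove that the Chow ring of $BPGL_n$ surjects onto the ring of integral Weyl invariants if and only if $n$ is squarefree. For every other $n$ we construct an even-dimensional integral cohomology class of $BPGL_n$ that is not algebraic, even modulo torsion. We also answer a question of Crowley and Gu, by giving a compact connected Lie group with split torus normalizer whose integral Weyl invariants are not all characteristic classes. The proofs rest on the operators obtained by translating all the variables of a polynomial at once.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected reductive group over $\mathbb C$, with maximal torus $T$ and Weyl group $W$, and let $CH^*(BG)$ be the Chow ring of its classifying space \cite{Tot99}. Restriction to $T$ gives two homomorphisms
\[\Phi_G:CH^*(BG)\to CH^*(BT)^W,\qquad \rho_G:H^*(BG;\Zz)\to H^*(BT;\Zz)^W.\]
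Their targets agree, and $\Phi_G$ is the composition of the cycle map with $\rho_G$. The map $\rho_G$ is unchanged if $G$ is replaced by a maximal compact subgroup. Both maps are rational isomorphisms (see \cite{EG97} for $\Phi_G$). Their images are therefore the rings of algebraic and of topological characteristic classes modulo torsion, and a basic problem is to decide when they are surjective. We recall what is known.

Feshbach \cite{Fes81} showed that $\rho_G$ is onto for $SO_n$ and is not onto for $Spin_{12}$, and Benson--Wood \cite{BW95} settled the case of all spin groups. For Chow rings, Karpenko \cite{Kar22} used Steenrod operations to show that $\Phi_G$ is not onto for $Spin_n$ with $n\geq 7$. This line was recently continued by Baek \cite{Baek26}. In type $A$, Antieau \cite{Ant16} found non-algebraic classes of codimension two for certain non-adjoint quotients of $SL_n$.

For the adjoint group $PGL_n$, with compact form $PU_n$, the results have been positive. The map $\Phi_G$ is onto for $n=2$, for $n=3$ by Vezzosi \cite{Vez00}, and for every odd prime $n$ by Vistoli \cite{Vis07}. The main theorem of Crowley--Gu \cite{CG21} states that $\rho_G$ is onto for every $n$. To our knowledge the surjectivity of $\Phi_G$ for composite $n$ has remained open. Crowley and Gu also observed that no group was known for which the normalizer of $T$ is the semidirect product $T\rtimes W$ and $\rho_G$ is not onto. They asked whether the splitting of the normalizer forces surjectivity \cite[\S1.1]{CG21}.

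We settle both problems. Our starting point is the method of Fan \cite{Fan24a}, which builds on work of Gu \cite{Gu21}. Fan expands a translated polynomial as
\[f(x_1+y,\dots,x_n+y)=\sum_i\Gamma_i(f)\,y^i,\]
and computes $p$-torsion in $H^*(BPU_n;\Zz)$ from the operators $\nabla=\Gamma_1$ and $\Gamma_{p-1}$. We show that the same two operators control algebraic cycles: if $f\in\ker\nabla$ is algebraic of degree $d$, then $d\cdot f$ lies in the image of $\Gamma_{p-1}$.

\begin{nota}
A prime $p$ is fixed in each section. We let $k$ be an algebraically closed field of infinite transcendence degree over $\Ff_p$, and $\OO$ its ring of Witt vectors. For an abelian group $M$ put $M_\OO=M\otimes\OO$ and $M_k=M\otimes k$. Since $\OO$ is flat, $M\mapsto M_\OO$ commutes with kernels, images and invariants of finite groups. The variables of a polynomial ring have degree one. For groups $H\subset H'$ and an $H$-invariant $f$ we write $\Tr_H^{H'}f=\sum_{\sigma\in H'/H}\sigma f$.
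\end{nota}

\begin{thm}\label{thm:chow}
Let $p$ be a prime. The homomorphism
\[\Phi_{PGL_n}:CH^*(BPGL_n)\to CH^*(BT)^{S_n}\]
is surjective after localization at $p$ if and only if $p^2\nmid n$. In particular, it is surjective if and only if $n$ is squarefree.
\end{thm}

The missing invariants can be chosen to come from cohomology. So the integral Hodge conjecture for $BPGL_n$ fails, even modulo torsion, whenever $n$ is not squarefree.

\begin{thm}\label{thm:hodge}
Suppose that $p^2\mid n$. There is an even-dimensional class $\alpha\in H^*(BPU_n;\Zz)$ such that no class $m\alpha+\tau$, with $p\nmid m$ and $\tau$ torsion, lies in the image of the cycle map or of the Thom map $MU^*(BPU_n)\to H^*(BPU_n;\Zz)$.
\end{thm}

Our last theorem answers the question of Crowley and Gu in the negative.

\begin{thm}\label{thm:split}
Let $G=(U_{16})^5/Z$, where $Z$ is the central torus of scalars
\[Z=\{(s_1,\ s_2,\ s_3,\ s_1s_2^{-1},\ s_2s_3^{-1}):s_1,s_2,s_3\in S^1\}.\]
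The normalizer of a maximal torus $T$ of $G$ is $T\rtimes W$, but $\rho_G$ is not surjective.
\end{thm}

\begin{rem}
None of the proofs uses the theorem of \cite{CG21} on $PU_n$, and Theorem \ref{thm:split} makes no assertion about that group. The positive half of Theorem \ref{thm:chow} takes Vistoli's theorem as input. We do not determine the cokernels, or the first degrees in which they are nonzero.
\end{rem}

The paper is arranged as follows. Section \ref{sec:Gamma} relates $\Gamma_{p-1}$ to the first reduced power. Section \ref{sec:local} explains how to replace the Weyl group by the stabilizer of a point in characteristic $p$. The non-algebraic invariants are constructed in Section \ref{sec:odd} for odd $p$ and in Section \ref{sec:two} for $p=2$. Section \ref{sec:Schur} treats the case $p^2\nmid n$ with a variant of the Schur basis. The three theorems are proved in Sections \ref{sec:proof} and \ref{sec:split}.

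\section{The operator $\Gamma_{p-1}$ and reduced powers}\label{sec:Gamma}

Let $P=\Zz[x_1,\dots,x_n]$, $\Lambda=P^{S_n}$ and $\partial_i=\partial/\partial x_i$. Then $\nabla=\sum_i\partial_i$ and $\Gamma_i=\nabla^i/i!$. For the maximal torus $T$ of $PGL_n$, both $CH^*(BT)$ and $H^*(BT;\Zz)$ are the ring
\[K=\Zz[x_2-x_1,\dots,x_n-x_1]=\ker\nabla\subset P.\]
This ring is a direct summand of $P$, and it is stable under each $\partial_i$.

The reduced power $\mathcal P^1$ (meaning $Sq^2$ if $p=2$) acts on $K/p$ as the derivation $\Theta=\sum_ix_i^p\partial_i$. Put
\[R=\{f\in K^{S_n}:\Theta f\in K^{S_n}+pP\}.\]
This is a graded subgroup of $K^{S_n}$ containing $pK^{S_n}$. By flatness, $R_\OO$ is defined by the same condition over $\OO$.

\begin{prop}\label{prop:obstruction}
\begin{enumerate}
\item The images of $CH^*(BPGL_n)$ and $MU^*(BPU_n)$ in $K^{S_n}$ lie in $R$.
\item If $f\in R_\OO$ is homogeneous of degree $d$, then $d\cdot f\in\Gamma_{p-1}(\Lambda_\OO)$.
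\end{enumerate}
\end{prop}

Part (1) is the obstruction used in \cite{Kar22,Baek26}, and goes back to Atiyah--Hirzebruch \cite{AH62}.

\begin{proof}
The operation $\mathcal P^1$ acts naturally on mod $p$ Chow rings \cite{Bro03}, and it is covered on $MU^*$ by a Landweber--Novikov operation. So the mod $p$ reduction of either image is stable under $\mathcal P^1$. This gives (1).

Let $f\in K_\OO$ have degree $d$. Translation by $y$ sends $\Theta f$ to $\sum_i(x_i+y)^p\partial_if$. By Euler's formula,
\begin{equation}\label{eq:euler}
\Gamma_{p-1}(\Theta f)=p\sum_ix_i\partial_if=pd\cdot f.
\end{equation}
If $\Theta f=F+pg$ with $F\in K_\OO^{S_n}$, then $g\in\Lambda_\OO$ and $\Gamma_{p-1}(g)=d\cdot f$.
\end{proof}

We also need a form of this obstruction for a subgroup $V\subset S_n$. The derivation $\Theta_1=\sum_i(x_i-x_1)^p\partial_i$ preserves $K_\OO$, and agrees on it with $\Theta$ modulo $p$. For $f\in K_\OO^V$, let
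\[e(f)\in H^1(V;K_k)\]
be the class of the cocycle $v\mapsto (v\Theta_1f-\Theta_1f)/p$. Then $e$ is an $\OO$-linear derivation on $K_\OO^V$.

\begin{lem}\label{lem:e}
The derivation $e$ vanishes on $R_\OO$. If $f\in K_\OO^V$ is homogeneous of degree $d$ and $e(f)=0$, then the reduction of $d\cdot f$ lies in $\Gamma_{p-1}\big((P_k)^V\big)$.
\end{lem}

\begin{proof}
For $f\in R_\OO$ we have $\Theta_1f=F+pz$ with $F\in K_\OO^{S_n}$ and $z\in K_\OO$, and the cocycle is the coboundary of $z$.

In general put $g=(\Theta f-\Theta_1f)/p\in P_\OO$, so that the cocycle is $v\mapsto g-vg$. If $e(f)=0$, there is $z\in K_k$ such that $g-z\in P_k$ is $V$-invariant. By \eqref{eq:euler}, $\Gamma_{p-1}(g-z)=d\cdot f$.
\end{proof}

\section{From a stabilizer to the Weyl group}\label{sec:local}

In this section $W$ is any finite group acting by automorphisms on a compact torus $T$, with character lattice $L$. Let $A=H^*(BT;\OO)=\Sym(L)_\OO$. A \emph{point} is an element $a\in\operatorname{Hom}(L,k)$, and $f(a)\in k$ is the value of $f\in A$ at $a$.

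For $H\subset W$, call $f\in A^H$ \emph{liftable} if it is the restriction of an element of $H^*(B(T\rtimes H);\OO)$. The liftable elements form a graded subalgebra of $A^H$. Suppose that $f\in A^H$ is liftable and $H\subset H'$. Then $\Tr_H^{H'}f$ and the coefficients of $\prod_{\sigma\in H'/H}(t-\sigma f)$ are liftable elements of $A^{H'}$. This follows by applying the transfer and the Evens norm \cite{Ev63,FM87} to the finite covering $B(T\rtimes H)\to B(T\rtimes H')$.

The next proposition is an explicit form of the classical fact that $A^W\to A^H$ is unramified at a point with stabilizer $H$.

\begin{prop}\label{prop:local}
Let $H\subset W$ be the stabilizer of a point $a$, and let $f\in A^H$. There are an $\OO$-subalgebra $A_0\subset A^W$ and an element $\delta\in A^H$ with $\delta(a)\neq0$ such that:
\begin{enumerate}
\item if $e$ is an $\OO$-linear derivation from $A^H$ to an $A^H$-module and $e(A_0)=0$, then $\delta^2e(f)=0$;
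\item if $f$ is liftable, then $A_0$ consists of liftable elements of $A^W$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $k$ is infinite, there is $\lambda\in A$ of degree at most one with $\lambda(a)=0$ and $(\sigma\lambda)(a)\ne0$ for all $\sigma\notin H$. Put
\[b=\prod_{h\in H}h\lambda,\qquad \chi(t)=\prod_{\sigma\in W/H}(t-\sigma b),\qquad \delta=\chi'(b).\]
We have $b(a)=0$, and $(\sigma b)(a)\neq0$ for $\sigma\notin H$. Hence $\delta(a)\neq0$. Let $A_0$ be generated by the coefficients of $\chi$ and the elements $\Tr_H^W(fb^i)$, $i\geq0$. Then (2) follows from the remarks above.

The polynomial $\chi(t)/(t-b)$ has coefficients in $A_0[b]$. Therefore
\[\sum_{\sigma\in W/H}\sigma(f)\frac{\chi(t)}{t-\sigma b}\in A_0[t].\]
Setting $t=b$ shows that $\delta f\in A_0[b]$. Also $\delta\in A_0[b]$. Applying $e$ to $\chi(b)=0$ gives $\delta e(b)=0$, so $\delta e$ vanishes on $A_0[b]$. Thus $\delta^2e(f)=\delta e(\delta f)-f\delta e(\delta)=0$.
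\end{proof}

For $PU_n$, a point is a vector in $k^n$ modulo constant vectors. If its coordinates are distinct, its stabilizer in $S_n$ is the group of translations of $k$ that preserve the set of coordinates.

\section{The cokernel of $\Gamma_{p-1}$ for odd $p$}\label{sec:odd}

This section is devoted to the following result.

\begin{prop}\label{prop:odd}
If $p$ is odd and $p^2\mid n$, then some liftable element of $K_\OO^{S_n}$ does not lie in $R_\OO$.
\end{prop}

We begin with $n=p^2$. Let $V=\Ff_{p^2}\subset k$, and index the variables by $V$. An element $v\in V$ acts by $\tau_v(x_w)=x_{w+v}$. Write $\Tr=\Tr_1^V$. Fix a basis $u,v$ of $V$ over $\Ff_p$ and put
\[Y=\frac{(x_0-x_u)^p+(x_u-x_{u+v})^p+(x_{u+v}-x_v)^p+(x_v-x_0)^p}{p}.\]
With $c_w=\big((x_0-x_w)^p-x_0^p+x_w^p\big)/p$, we have
\begin{equation}\label{eq:Y}
Y=(1-\tau_v)c_u-(1-\tau_u)c_v .
\end{equation}
So $Y$ has integer coefficients and $\Tr Y=0$. Clearly $\nabla Y=0$. It follows that
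\[f=\Tr(x_0Y)\]
satisfies $\nabla f=\Tr Y=0$. Thus $f$ is an element of $K^V$ of degree $p+1$.

\begin{lem}\label{lem:functional}
The reduction of $f$ does not lie in $\Gamma_{p-1}\big((P_k)^V\big)$.
\end{lem}

\begin{proof}
We construct a linear form that vanishes on this image and not on $f$. For a monomial $\mathbf m=x_{w_1}\cdots x_{w_p}$ of degree $p$, put
\[s(\mathbf m)=\sum_iw_i,\quad \varphi(\mathbf m)=s(\mathbf m)^{p-1}\sum_iw_i^2,\quad \psi(\mathbf m)=\varphi(\mathbf m)-\varphi(\mathbf m)^p.\]
Extend $\psi$ to a $k$-linear form on polynomials of degree $p$. Translation by $t\in V$ fixes $s(\mathbf m)$ and adds $2t\,s(\mathbf m)$ to $\sum w_i^2$. Hence
\begin{equation}\label{eq:psi}
\psi(\tau_t\mathbf m)-\psi(\mathbf m)=2\omega(t,s(\mathbf m)),\qquad \omega(t,s)=ts^p-t^ps.
\end{equation}

The polynomial $\nabla(x_{w_0}\cdots x_{w_p})$ is a sum of $p+1$ monomials, whose values of $s$ add up to $p\sum_i w_i=0$. By \eqref{eq:psi}, the form $\psi\circ\nabla$ is therefore $V$-invariant in degree $p+1$. Since $V$ permutes the monomials of that degree freely, there is a well defined linear form $\Psi$ on the degree $p+1$ part of $(P_k)^V$ with
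\[\Psi(\Tr h)=\psi(\nabla h).\]

The degree $2p$ part of $(P_k)^V$ is spanned by the orbit sums $g$ of monomials $\mathbf m$. We claim that $\Psi(\Gamma_{p-1}g)=0$ for each of them. If $\mathbf m$ has trivial stabilizer, then $g=\Tr\mathbf m$ and
\[\Psi(\Gamma_{p-1}g)=\psi(\nabla\Gamma_{p-1}\mathbf m)=\psi(p\Gamma_p\mathbf m)=0.\]
Otherwise $\mathbf m$ is fixed by some $\tau_t$ with $t\neq0$. Consider the reflection
\[r(w)=w-\big((w/t)+(w/t)^p\big)t=\zeta w^p,\qquad \zeta=-t^{1-p},\]
as a permutation of the variables. It preserves each coset of $\Ff_pt$, so it fixes $\mathbf m$. It normalizes $V$, so it fixes $g$ and $\Gamma_{p-1}g$. On the other hand $\zeta^{p+1}=1$, so $\varphi\circ r=\varphi^p$ on monomials of degree $p$. This gives $\psi\circ r=-\psi$ and $\Psi\circ r=-\Psi$. As $p$ is odd, the claim follows.

It remains to compute $\Psi(f)=\psi(Y)$. Modulo $p$ we have
\[c_w=-\sum_{j=1}^{p-1}j^{-1}x_0^{p-j}x_w^j.\]
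So \eqref{eq:psi} gives $\psi(\tau_tc_w-c_w)=-2(p-1)\omega(t,w)=2\omega(t,w)$. By \eqref{eq:Y},
\[\Psi(f)=-2\omega(v,u)+2\omega(u,v)=4(uv^p-u^pv).\]
This is nonzero because $v/u\notin\Ff_p$.
\end{proof}

\begin{lem}\label{lem:lift}
The element $f\in K_\OO^V$ is liftable.
\end{lem}

\begin{proof}
Let $K^j$ and $P^j$ be the parts of degree $j$. Consider the Serre spectral sequence
\[E_2^{i,2j}=H^i(V;K^j_\OO)\Longrightarrow H^{i+2j}(B(T\rtimes V);\OO).\]
Let $\ell$ be a primitive root mod $p$. The $\ell$th power map of $T$ acts on the spectral sequence, as multiplication by $\ell^j$ on row $2j$. So a nonzero differential lowers $j$ by a multiple of $p-1$. Starting from $j=p+1$, it can only reach $j=2$, or $j=0$ when $p=3$.

The bottom row receives no differential, because the extension is split. For $j=2$, we have the exact sequence
\[0\to K^2_\OO\to P^2_\OO\xrightarrow{\nabla}P^1_\OO\to0,\]
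in which the last two terms are free $\OO[V]$-modules. Hence $K^2_\OO$ is projective and has no higher cohomology. So $f$ is a permanent cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
Write $n=p^2m$, and name the variables $x_{j,w}$ with $1\le j\le m$ and $w\in V$. Choose $z_1,\dots,z_m\in k$ that are $\Ff_p$-linearly independent modulo $V$, and let $a$ be the point with coordinates $z_j+w$. A translation preserving this set is congruent to some $z_j-z_1$ modulo $V$. Then $2z_j-z_1$ is congruent to some $z_l$, which forces $j=1$. So the stabilizer of $a$ is $V$.

Regard $f$ as a polynomial in the variables $x_{1,w}$. It is liftable, by Lemma \ref{lem:lift} and pullback. The substitution $x_{j,w}\mapsto x_w$ commutes with $V$ and with $\Gamma_{p-1}$, so Lemma \ref{lem:functional} remains true in $n$ variables. Since $\deg f=p+1$, Lemma \ref{lem:e} gives $e(f)\neq0$.

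Suppose that every liftable element of $K_\OO^{S_n}$ lies in $R_\OO$. By Lemma \ref{lem:e} and Proposition \ref{prop:local}, we get $\delta^2e(f)=0$ for some $\delta\in K_\OO^V$ with $\delta(a)\ne0$.

However, $\delta$ is not a zero divisor on $H^1(V;K_k)$, by an argument in the spirit of Duflot \cite{Duf81}. Since $V$ fixes $a$, the substitution $h(x)\mapsto h(x+a)$ is a $V$-equivariant automorphism of $K_k$. It takes $\delta$ to an invariant with nonzero constant term. Such an invariant acts injectively on the graded module $H^1(V;K_k)$, as one sees from the components of lowest degree. This contradiction proves the proposition.
\end{proof}

\section{The cokernel of $\nabla$ at the prime $2$}\label{sec:two}

For $p=2$ we have $\Gamma_{p-1}=\nabla$, and we must work modulo higher powers of $2$.

\begin{prop}\label{prop:two}
If $p=2$ and $4\mid n$, then some liftable element of $K_\OO^{S_n}$ does not lie in $R_\OO$.
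\end{prop}

Write $n=2^rm$ with $r\geq2$ and $m$ odd. Choose algebraically independent elements $u_1,\dots,u_r,z_1,\dots,z_m\in k$, with lifts $\tilde u_i,\tilde z_j\in\OO$. Let $V$ be the $\Ff_2$-span of the $u_i$. For $w=\sum w_iu_i$ with $w_i\in\{0,1\}$, put $\tilde w=\sum w_i\tilde u_i$. We use variables $x_{j,w}$, with $V$ acting as before, and we set
\[a=(z_j+w)_{j,w}\in k^n,\qquad \tilde a=(\tilde z_j+\tilde w)_{j,w}\in\OO^n,\qquad \Tr=\Tr_1^V.\]

\begin{lem}\label{lem:average}
For every $h\in K_\OO$ we have $(\Tr h)(\tilde a)\in2^r\OO$.
\end{lem}

\begin{proof}
For $v,w\in V$ we have
\[\widetilde{w+v}=\tilde w+\tilde v-\sum_i2v_iw_i\tilde u_i.\]
Adding $\tilde v$ to all coordinates does not change the value of $h$. So there is a polynomial $Q$ over $\OO$ such that $(\tau_vh)(\tilde a)=Q(2v_1,\dots,2v_r)$ for all $v$. The sum over $v$ of a monomial $\prod_i(2v_i)^{e_i}$ is a product of $r$ factors, each equal to $2$ if $e_i=0$ and to $2^{e_i}$ otherwise.
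\end{proof}

\begin{lem}\label{lem:order}
Let $F\in K_\OO^V$ satisfy $F(a)\neq0$, and let $d$ be an integer. If $d\cdot F\in\nabla(P_\OO^V)$, then $2^r\mid d$.
\end{lem}

\begin{proof}
Let $d\cdot F=\nabla g$ with $g\in P_\OO^V$. Then $g=g_0+d\,x_{1,0}F$ with $g_0\in K_\OO$. Put $\partial=\sum_j\partial/\partial x_{j,0}$. As $g$ is invariant, $\nabla g=\Tr(\partial g)$. Therefore
\[d\cdot\big(F-\Tr(x_{1,0}\,\partial F)\big)=\Tr(\partial g_0+d\cdot F).\]
Evaluate this at $\tilde a$. The right side lies in $2^r\OO$, by Lemma \ref{lem:average}. Since $\partial F\in K_\OO$ and $r\geq 2$,
\[\Tr(x_{1,0}\,\partial F)(a)=(\partial F)(a)\sum_{w\in V}(z_1+w)=0.\]
So the left side is $d$ times a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We first show that $a$ and $\sigma a$ are linearly independent modulo constant vectors when $\sigma\in S_n\setminus V$. Otherwise $\sigma$ is induced by an affine map $t\mapsto ct+c'$ of $k$ that permutes the coordinates of $a$. The translations with this property form a $2$-group that contains $V$ and acts freely on $n$ elements, so they form exactly $V$. Hence $cV=V$, and $c$ is a root of unity. Now $cu_1\in V$ forces $c=1$, and so $\sigma\in V$.

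For each $\sigma\notin V$ we can thus choose a linear form $\lambda_\sigma\in K_\OO$ with $\lambda_\sigma(a)\neq0$ and $(\sigma\lambda_\sigma)(a)=0$. Let $V_0$ be the span of $u_2,\dots,u_r$, and put
\[b=\prod_{\sigma\notin V}\prod_{v\in V}\tau_v\lambda_\sigma,\qquad f=\prod_{w\in V_0}(x_{1,w}-x_{1,w+u_1}).\]
The element $b\in K_\OO^V$ is a product of norms, so it is liftable.

The group $T\rtimes V$ acts by conjugation on the Hermitian matrices supported on the entries $((1,w),(1,w+u_1))$, $w\in V$. This real representation is a sum of $2^{r-1}$ planes. The group $V_0$ permutes them, preserving their orientations, and $u_1$ acts by a reflection in each. As $2^{r-1}$ is even, the representation is orientable. Its Euler class restricts to $\pm f$. So $f$ is $V$-invariant and liftable.

It follows that $F=\Tr_V^{S_n}(fb)$ is liftable. It is homogeneous of degree $d\equiv2^{r-1}\pmod{2^r}$, and $F(a)=f(a)b(a)\neq0$. By Lemma \ref{lem:order} and Proposition \ref{prop:obstruction}(2), $F\notin R_\OO$.
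\end{proof}

\begin{rem}
For $n=4$, consider the classical invariant of a quartic
\[J=72\sigma_2\sigma_4+9\sigma_1\sigma_2\sigma_3-27\sigma_3^2-27\sigma_1^2\sigma_4-2\sigma_2^3,\]
where the $\sigma_i$ are the elementary symmetric polynomials. It is congruent to $\prod_{i<j}(x_i-x_j)$ mod $2$, so $J(a)\neq0$. Its degree is $6$, so it is not algebraic. The cohomology of $BPU_4$ is known \cite{Tod87,Fan24b}, and this one case can also be approached through those computations.
\end{rem}

\section{Schur polynomials and $\ker\nabla$ when $p^2\nmid n$}\label{sec:Schur}

\begin{prop}\label{prop:positive}
If $p^2\nmid n$, then $\Phi_{PGL_n}\otimes\Zz_{(p)}$ is surjective.
\end{prop}

In this section all coefficients are in $\Zz_{(p)}$. For a composition $\nu=(n_1,\dots,n_s)$ of $n$, let $G_\nu=(\prod GL_{n_i})/\mathbb G_m$ and $S_\nu=\prod S_{n_i}$. Call $f\in K^{S_\nu}$ \emph{$\nu$-algebraic} if it comes from $CH^*(BG_\nu)$. We use three standard facts.

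\begin{enumerate}
\item[(a)] If some $n_i=1$, then $G_\nu$ is a product of general linear groups. So every element of $K^{S_\nu}$ is $\nu$-algebraic.
\item[(b)] Let $\nu$ refine $\mu$. Let $\Delta$ be the product of the $x_i-x_j$, $i<j$, over the pairs that lie in one block of $\mu$ and in different blocks of $\nu$. If $f$ is $\nu$-algebraic, then $\Tr_{S_\nu}^{S_\mu}(f/\Delta)$ is $\mu$-algebraic. Up to sign, it is the pushforward of $f$ along a flag bundle \cite{EG98}.
\item[(c)] The product of the $x_i-x_j$, where $i$ and $j$ run over two given distinct blocks of $\nu$, is a top Chern class and so is $\nu$-algebraic. In particular $\Delta$ is $\nu$-algebraic, and $\Tr_{S_\nu}^{S_\mu}$ takes $\nu$-algebraic elements to $\mu$-algebraic ones.
\end{enumerate}

Let $B=\Zz_{(p)}[x_1,\dots,x_p]^{S_p}$ and $F(t)=\prod_{i=1}^p(t-x_i)$. A \emph{$\nabla$-module} is a $B$-module with an additive operator $\nabla$ satisfying the Leibniz rule. We make $B[t]$ a $\nabla$-module by setting $\nabla t=1$, so that $\nabla F=0$. The polynomials of degree less than $p$ in $t$ form a $\nabla$-submodule $D$, which we identify with the algebra $B[t]/(F)=B[x_1]$. The coefficient of $t^{p-1}$ is a map of $\nabla$-modules
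\[\varepsilon:D\to B,\qquad \varepsilon(h)=\sum_{i=1}^p\frac{h(x_i)}{F'(x_i)}.\]
Tensor and exterior products below are taken over $B$.

\begin{lem}\label{lem:section}
Suppose that a $\nabla$-module $M$ is a direct summand of $D\otimes M'$ for some $\nabla$-module $M'$. Then $\varepsilon\otimes1:D\otimes M\to M$ has a section commuting with $\nabla$.
\end{lem}

\begin{proof}
The property passes to direct summands, so we may take $M=D\otimes M'$. The pairing $(h,h')\mapsto\varepsilon(hh')$ on $D$ is perfect and compatible with $\nabla$. So if $(h_i)$ and $(h_i^*)$ are dual bases, then $\nabla$ kills $\sum h_i\otimes h_i^*$. Moreover $\sum\varepsilon(h_i)h_i^*=1$. The required section is $h\otimes m\mapsto\sum_i h_i\otimes h_i^*h\otimes m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
If $p\nmid n$, apply (a) and (c) to $\nu=(1,n-1)$. They show that $nf$ is algebraic for all $f\in K^{S_n}$. If $n=p$ is odd, the proposition is Vistoli's theorem \cite{Vis07}. If $n=2$, then $K^{S_2}$ is generated by the second Chern class of the adjoint representation.

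Now let $n=p+N$ with $N>0$, $p\mid N$ and $p^2\nmid n$. Then $\binom np$ is prime to $p$. By (c), it suffices to show that every element of $\ker\nabla$ in
\[M=B[t_1,\dots,t_N]^{S_N},\qquad t_i=x_{p+i},\]
is $(p,N)$-algebraic.

Because the Schur polynomials form a basis of $M$ over $B$, the map
\[\textstyle\bigwedge^NB[t]\to M,\qquad h_1\wedge\dots\wedge h_N\mapsto\det\big(h_i(t_j)\big)\big/\prod_{i<j}(t_i-t_j),\]
is an isomorphism. It commutes with $\nabla$. Instead of the powers of $t$, we use the decomposition $B[t]=\bigoplus_{j\geq0}F^jD$ of $\nabla$-modules. It yields
\begin{equation}\label{eq:decomposition}
M\cong\bigoplus_{N_0+N_1+\dots=N}\ \bigotimes_{j\geq0}\textstyle\bigwedge^{N_j}(F^jD),\qquad 0\leq N_j\leq p.
\end{equation}
So we may consider an element $f\in\ker\nabla$ lying in one summand.

Suppose first that $0<N_j<p$ for some $j$. The composition of comultiplication and multiplication
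\[\textstyle\bigwedge^{N_j}D\to D\otimes\bigwedge^{N_j-1}D\to\bigwedge^{N_j}D\]
is the unit $N_j$, so Lemma \ref{lem:section} applies to this summand. Hence $f=(\varepsilon\otimes1)(f')$ for an element $f'\in D\otimes M$ killed by $\nabla$. Such an $f'$ is an element of $K^{S_\nu}$ for $\nu=(1,p-1,N)$. By (a) and (b), $f$ is $(p,N)$-algebraic.

Otherwise $N_j=p$ for certain indices $j_1<\dots<j_l$, with $lp=N$, and all other $N_j$ vanish. The summand is then free of rank one, on a generator $s$ with $\nabla s=0$. So $f=f_0s$ with $f_0\in B\cap\ker\nabla$. The element $f_0$ is $(p,N)$-algebraic, by the case $n=p$ and pullback along $G_{(p,N)}\to PGL_p$.

Finally, divide $t_1,\dots,t_N$ into consecutive blocks $X_1,\dots,X_l$ of size $p$. Laplace expansion of the determinant defining $s$ gives
\[s=\pm\Tr_{(S_p)^l}^{S_N}\Big(\frac1\Delta\prod_{i=1}^l\prod_{t\in X_i}F(t)^{j_i}\Big),\]
where $\Delta$ belongs to the refinement $(p,p,\dots,p)$ of $(p,N)$. By (b) and (c), $s$ is $(p,N)$-algebraic as well.
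\end{proof}

\begin{rem}
The rank one summands in \eqref{eq:decomposition} correspond to the Young diagrams built from $p\times p$ squares. The same diagrams occur in the mod $p$ computations of Elias--Qi \cite{EQ16}.
\end{rem}

\section{Proof of Theorems \ref{thm:chow} and \ref{thm:hodge}}\label{sec:proof}

If $p^2\nmid n$, Theorem \ref{thm:chow} is Proposition \ref{prop:positive}. So assume that $p^2\mid n$.

The normalizer of the maximal torus of $PU_n$ is $T\rtimes S_n$. The restriction
\[H^*(BPU_n;\Zz)\to H^*(B(T\rtimes S_n);\Zz)\]
is a rational isomorphism, and it is split injective by the Becker--Gottlieb transfer \cite{BG75}. Hence these two rings have the same image $E$ in the torsion-free ring $K^{S_n}$. The liftable elements of $K_\OO^{S_n}$ form $E_\OO$.

By Propositions \ref{prop:odd} and \ref{prop:two}, $E_\OO\not\subset R_\OO$. So there is a homogeneous class $\alpha\in H^*(BPU_n;\Zz)$ whose restriction $f$ does not lie in $R$. A class $m\alpha+\tau$ as in Theorem \ref{thm:hodge} restricts to $mf$. Since $K^{S_n}/R$ is an $\Ff_p$-vector space, $mf\notin R$. Proposition \ref{prop:obstruction}(1) now gives Theorem \ref{thm:hodge}. It also shows that $\Phi_{PGL_n}\otimes\Zz_{(p)}$ misses $f$, which completes the proof of Theorem \ref{thm:chow}.

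\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Let $p=2$, and let $V\subset k$ be the group of Section \ref{sec:two} with $r=4$. We first find a nonzero differential for a disconnected group, and then use Proposition \ref{prop:local} to pass to $G$. For Tate cohomology $\tH^*$ we refer to \cite[Chapter VI]{Br82}.

Let $T_0=(S^1)^V/S^1$. Its character lattice is the augmentation ideal $I\subset\Zz[V]$. Let $\xi\in H^1(V;I)$ be the class of $0\to I\to\Zz[V]\to\Zz\to0$. For every $V$-module $M$, multiplication by $\xi$ is an isomorphism
\begin{equation}\label{eq:shift}
\tH^i(V;M)\cong\tH^{i+1}(V;M\otimes I).
\end{equation}

Take a functorial pointed model of $BT_0$. Let $C$ be its reduced integral singular cochain complex, a complex of $V$-modules, and let $C'=\tau_{\leq4}C$ be the canonical truncation. The cohomology of $C'$ is $I$ in dimension $2$ and $\Sym^2I$ in dimension $4$. Its extension class is an element
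\[\kappa\in\operatorname{Ext}^3_V(\Sym^2I,I).\]

\begin{lem}\label{lem:kappa}
The class $\kappa$ is nonzero.
\end{lem}

\begin{proof}
We have $H^*(V;C/2)=H^*(B(T_0\rtimes V),BV;\Ff_2)$. The map $H^i(V;C'/2)\to H^i(V;C/2)$ is bijective for $i\leq5$. For $i=6$ it is injective, and its image consists of the classes that vanish on $BT_0$. The same statements hold for subgroups of $V$. Let $x\in H^3(V;C'/2)$ be the image of $\xi$. We may then regard $Sq^2x$ and $x^2$ as elements of $H^*(V;C'/2)$. Since $x$ is the reduction of an integral class, $Sq^1x=0$.

Let $U\subset V$ be a subgroup of order $2$, and write $\tH^*(U;\Ff_2)=\Ff_2[t^{\pm1}]$. On $B(T_0\rtimes U)$ the class $x$ is a multiple of $t$, by the Gysin sequence of the double cover $BT_0$. The operation $z\mapsto\sum_it^{\dim z-i}Sq^iz$ is multiplicative and kills $t$, so it kills $x$. That is,
\[t^3x+t\,Sq^2x+x^2=0.\]
This relation holds in $H^6(U;C'/2)$. Pass to Tate cohomology, multiply by $t^{-4}$, transfer to $V$, and sum over the fifteen subgroups $U$. We obtain
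\[\eta_0x+\eta_2\,Sq^2x+\eta_3x^2=0\quad\text{in }\tH^2(V;C'/2),\]
where
\[\eta_j=\sum_U\operatorname{cor}_U^V(t^{-j-1})\in\tH^{-j-1}(V;\Ff_2)=H_j(V;\Ff_2).\]

The class $\eta_j$ takes a homogeneous polynomial $q\in H^j(V;\Ff_2)$ to $\sum_{v\neq0}q(v)$. A polynomial of degree less than $4$ sums to zero over $\Ff_2^4$. So $\eta_2=\eta_3=0$, while $\eta_0\neq0$. Hence $\eta_0\xi$, which is nonzero by \eqref{eq:shift}, lies in the kernel of $\tH^0(V;I/2)\to\tH^2(V;C'/2)$. If $\kappa$ were zero, this map would be split injective.
\end{proof}

\begin{lem}\label{lem:invariant}
There is $f\in(\Sym^2I\otimes I\otimes I)^V$ with $\kappa\cdot f\neq0$ in $H^3(V;I^{\otimes3})$.
\end{lem}

\begin{proof}
By \eqref{eq:shift} and Lemma \ref{lem:kappa}, we have $\kappa=\kappa'\xi$ for a nonzero class $\kappa'\in\tH^2(V;(\Sym^2I)^*)$. Tate duality for lattices provides $g\in\tH^{-2}(V;\Sym^2I)$ with $\kappa'g\neq0$ in $\tH^0(V;\Zz)$. Let $f$ represent $g\,\xi\,\xi\in\tH^0(V;\Sym^2I\otimes I\otimes I)$. Then $\kappa\cdot f=\pm(\kappa'g)\,\xi\,\xi\,\xi$, which is nonzero by \eqref{eq:shift}.
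\end{proof}

Now let $G$ be the group of Theorem \ref{thm:split}, with diagonal maximal torus $T$. The permutation matrices show that the normalizer of $T$ is $T\rtimes W$, where $W=(S_{16})^5$. We index the diagonal entries of each factor by $V$, and embed $V$ diagonally in $W$. The ring $A=\Sym(L)_\OO$ of Section \ref{sec:local} consists of the polynomials in $x_{j,w}$, $1\leq j\leq5$, that are unchanged when the five blocks of variables are translated by
\[y_1,\quad y_2,\quad y_3,\quad y_1-y_2,\quad y_2-y_3.\]

Projection to the first three factors gives a map $T\to(T_0)^3$, and thus three copies $I_1,I_2,I_3$ of $I$ in $L$. The quotient of $L$ by their sum is $\Zz[V]^2$. So, as $V$-modules,
\begin{equation}\label{eq:lattice}
L\cong I_1\oplus I_2\oplus I_3\oplus\Zz[V]^2.
\end{equation}
Let $\iota:I^{\otimes3}_\OO=(I_1\otimes I_2\otimes I_3)_\OO\to A$ be the multiplication map.

Define $\tilde a$ by $\tilde a_{j,w}=\tilde w$ for $j\leq3$ and $\tilde a_{j,w}=0$ for $j=4,5$. Let $a$ be its reduction. An element of $W$ fixes the point $a$ exactly when it changes this vector by a translation of the above form. The last two blocks then force $y_1=y_2=y_3$. So the stabilizer is $H=V\times S_{16}\times S_{16}$, with $V$ acting diagonally on the first three blocks. It contains our copy of $V$ in $W$.

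\begin{lem}\label{lem:retract}
If $\delta\in A^V$ and $\delta(a)\neq0$, then $\delta^2\iota:I_\OO^{\otimes3}\to A$ is a split injection of $V$-modules.
\end{lem}

\begin{proof}
Elements of $A$ are unchanged by a common translation of the first three blocks. The proof of Lemma \ref{lem:average} therefore shows that
\[\pi(h)=\tfrac1{16}(\Tr_1^Vh)(\tilde a)\]
defines a $V$-invariant linear form $\pi:A\to\OO$.

Extend the projections $L\to I_j$ of \eqref{eq:lattice} to derivations $A\to A\otimes I_j$. Their composition is a $V$-map $\mathcal D:A\to A\otimes I^{\otimes3}$. It satisfies $\mathcal D(\iota z)=1\otimes z$, and modulo $2$ it commutes with multiplication by $\delta^2$. So $(\pi\otimes1)\circ\mathcal D\circ\delta^2\iota$ reduces modulo $2$ to the nonzero scalar $\delta(a)^2$. It is thus an automorphism of $I_\OO^{\otimes3}$.
\end{proof}

We can now finish the proof. Let
\[d_3:A^V\to H^3(V;A)\]
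be the first differential on the edge of the Serre spectral sequence of $B(T\rtimes V)\to BV$, with coefficients in $\OO$. It is an $\OO$-linear derivation. Regard the invariant $f$ of Lemma \ref{lem:invariant} as an element of $\Sym^2I_1\otimes I_2\otimes I_3\subset A$. It involves only the first three blocks, so $f\in A^H$.

Cross product and pullback along $T\to(T_0)^3$ give a $V$-map of complexes
\[C'\otimes\tau_{\leq2}C\otimes\tau_{\leq2}C\to C^*(BT;\OO).\]
Here $\tau_{\leq2}C\simeq I[-2]$, so in the hypercohomology spectral sequence of the source $d_3$ is, up to sign, multiplication by $\kappa$. By naturality, $d_3(f)=\pm\iota_*(\kappa\cdot f)$. Lemmas \ref{lem:invariant} and \ref{lem:retract} then show that
\begin{equation}\label{eq:nonzero}
\delta^2d_3(f)\neq0\quad\text{for all }\delta\in A^V\text{ with }\delta(a)\neq0.
\end{equation}

If $\rho_G$ were surjective, every element of $A^W$ would extend over $BG$, and hence over $B(T\rtimes V)$. So $d_3$ would vanish on $A^W$. Proposition \ref{prop:local} would then give $\delta\in A^H$ with $\delta(a)\neq0$ and $\delta^2d_3(f)=0$, contrary to \eqref{eq:nonzero}. This proves Theorem \ref{thm:split}.

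\end{document}
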